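\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bdy}{\partial}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Which highly twisted links have exceptional surgeries?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among links with a prime, twist-reduced diagram having at least two twist regions and at least $6$ crossings per twist region, we determine exactly which ones admit a non-trivial exceptional Dehn surgery. Futer and Purcell ruled out such surgeries when every component passes through at least $7$ twist regions. We replace that hypothesis by a necessary and sufficient condition, which can be read from the diagram. The proof uses harmonic forms on a state surface in place of estimates on slope length.
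\end{abstract}

\maketitle

\section{Introduction}

A link diagram with long twist regions says a great deal about the manifolds obtained by surgery on the link. Futer and Purcell \cite{FP} showed that all non-trivial surgeries are hyperbolic, provided that each component visits enough twist regions. This is a condition on one component at a time, and a single short component puts a link out of its reach.

In this paper, we remove the condition on the components. We show that an exceptional surgery can arise in only three ways, each visible in the diagram, and that each of the three does produce one. We begin with the definitions needed to describe them.

\subsection{Twist regions and the state surface}

We use the terminology of \cite{FP}. A \emph{twist region} is a maximal row of bigons, along which the crossings alternate, or a crossing that lies on no bigon. A diagram is \emph{prime} if it is connected and every simple closed curve meeting it twice has no crossings on one side. It is \emph{twist-reduced} if every simple closed curve meeting it in four points, two beside one crossing and two beside another, has on one side only a row of bigons between those crossings.

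\begin{define}
A diagram is \emph{highly twisted} if it is prime and twist-reduced, has at least two twist regions, and has at least $6$ crossings in each twist region.
\end{define}

Let $D(K)$ be such a diagram, with $t$ twist regions, of a link $K\subset S^3$ with $k$ components. Delete every twist region, and at each of its two ends join the two strands that entered it. This leaves disjoint \emph{state circles}; let $z$ be their number. Cap them with disjoint disks below the projection plane, and put each twist region back as a twisted band. The result is a spanning surface $\Sigma$ for $K$, one of the state surfaces studied by Ozawa \cite{Ozawa}.

Let $\hS$ be the closed surface obtained by attaching a disk to each component of $\bdy\Sigma$. It contains a graph $G$ with a vertex for each state circle and an edge for each twist region. The faces of $G$ in $\hS$ correspond to the components of $K$, and we call them \emph{link faces}. Thus $\chi(\hS)=z-t+k$. A \emph{loop} is an edge of $G$ with both ends at the same vertex.

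\begin{define}\label{chainmail}
In a disk, draw two disjoint properly embedded arcs. In the strip between them, draw one or more circles bounding disjoint disks; call these circles \emph{rings}. Choose disjoint paths in the strip, outside the rings, that join these curves to one another. Along each path, bring the two curves together and twist them with an even number of crossings. We call the result a \emph{chainmail tangle}, after the chainmail links of Polyak (see \cite{AgolChain}). A diagram \emph{contains} this tangle if it agrees with it in a disk whose boundary avoids the twist regions.
\end{define}

\subsection{Dehn surgery}

A Dehn filling of all the components of $K$ is \emph{non-trivial} if none of its slopes is a meridian. By an \emph{exceptional surgery} we always mean a non-trivial filling that is not hyperbolic. In view of geometrization \cite{MT}, the main theorem of \cite{FP} says that a link with a highly twisted diagram has no exceptional surgery if each component passes through at least $7$ twist regions, counted with multiplicity. Our result is the following.

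\begin{theorem}\label{main}
Let $K$ be a link with a highly twisted diagram $D(K)$. Then $K$ has an exceptional surgery if and only if at least one of the following holds:
\begin{enumerate}
\item[(A)] $t\le k+z$, that is, $\chi(\hS)\ge0$;
\item[(B)] $D(K)$ contains a chainmail tangle;
\item[(C)] two distinct loops of $G$ are freely homotopic in $\hS$, as unoriented curves.
\end{enumerate}
\end{theorem}

The first corollary contains the theorem of Futer and Purcell and settles its borderline case.

\begin{corollary}\label{six}
Suppose that $D(K)$ is highly twisted and each component passes through at least $6$ twist regions. Then $K$ has an exceptional surgery if and only if each component passes through exactly $6$ and $G$ is trivalent.
\end{corollary}

\begin{corollary}\label{odd}
Suppose that $D(K)$ is highly twisted and at most one twist region has an even number of crossings. Then $K$ has an exceptional surgery if and only if $t\le k+z$.
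\end{corollary}

The theorem also rules out exceptional surgeries on links in which every component is short.

\begin{example}
Take a simplicial triangulation of the sphere, and three edges that lie on six distinct triangles. Replace the vertices by disks and the edges by bands with at least $6$ half-twists, the number being odd exactly on the three chosen edges. Let $K$ be the boundary. Three components of $K$ pass through $6$ twist regions, and all the others through $3$. Here $\chi(\hS)=-1$, and $G$ is simple and $3$-connected. A chainmail tangle would contain a cycle of $G$ and meet the rest of $G$ in at most two vertices. It would thus contain all but at most one edge, and hence an odd edge. So $K$ has no exceptional surgery. With only two odd edges, it would have one.
\end{example}

These results may be compared with what is known for other classes. Lackenby \cite{Lack} and Howie and Purcell \cite{HP} rule out exceptional surgeries on alternating links and their generalizations, again by a lower bound on each component. Classifications are available for alternating knots (Ichihara and Masai \cite{IM}) and for small chain links (see \cite{MPR}). Ichihara, Jong and Masai \cite{IJM} list the two-bridge links that can have complete exceptional surgeries. We know of no earlier necessary and sufficient condition for highly twisted links.

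We keep the requirement of $6$ crossings from \cite{FP}. Lazarovich, Moriah and Pinsky \cite{LMP} proved that $3$ crossings per twist region suffice for the link itself to be hyperbolic, and that $2$ do not. We have not been able to decide whether Theorem \ref{main} holds with $3$ in place of $6$.

\subsection{Orientations instead of lengths}

The theorems of Agol \cite{Agol} and Lackenby \cite{Lack} used in \cite{FP} need every surgery slope to be long, and here the slopes may be short. Like those authors, we bound the Euler characteristic of singular surfaces. However, we estimate whole groups of boundary curves at once.

Section \ref{aug} recalls the augmented link and records some combinatorics. In Section \ref{orient}, we orient the edges of $G$ by discrete harmonic forms. Counting the sign changes of such forms is an idea we take from Gortler, Gotsman and Thurston \cite{GGT}. In Section \ref{surfaces}, we use these orientations to control the parts of a surface that follow $\hS$. The remainder is handled by redistributing Euler characteristic, in the spirit of \cite{FP, Lack, LMP}. Section \ref{surgery} proves both directions of Theorem \ref{main}, and the corollaries.

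\section{Augmented Links}\label{aug}

From now on, $D(K)$ is highly twisted.

\subsection{The polyhedral decomposition}

Encircle each twist region by a \emph{crossing circle}, and let $M$ be the exterior of the resulting link. Its boundary tori are \emph{knot cusps} and \emph{crossing cusps}. Each crossing circle bounds a \emph{crossing disk}, which meets $M$ in a pair of pants. The following decomposition is due to Agol and Thurston \cite[Appendix]{LackVol}.

\begin{theorem}[{\cite[Theorems 1.4, 2.4 and 2.7]{FP}}]\label{fp}
The link $K$ and the manifold $M$ are hyperbolic. $M$ is the union of two convex, right-angled ideal polyhedra. Their shaded faces make up the crossing disks, and their white faces come from the projection plane. In the universal cover of a crossing cusp, the faces cut out a rectangular grid, with steps $\mathbf{s}$ along shaded faces and $\mathbf{w}$ along white faces. If the twist region has $c$ crossings, the \emph{filling slope} that restores it is $\mathbf{w}\pm c\,\mathbf{s}$.
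\end{theorem}

We call the $\mathbf{s}$ coordinate \emph{height}, so that white faces lie at integer heights.

\subsection{A trivalent graph}

Collapse each twist region to an edge along its axis. This turns $D(K)$ into a trivalent plane graph $T$, called the crushtacean in \cite{CDW}. The new edges are \emph{crossing edges} and the others are \emph{knot edges}. The knot edges form the state circles, and contracting these circles gives $G$. So $T$ also embeds in $\hS$, and its knot edges correspond to the corners of link faces. The faces of $T$ in the projection sphere are the white faces. At a vertex of $T$, each of the three edges is \emph{opposite} one white face. A crossing edge lies on two \emph{side faces} and is opposite two \emph{end faces}.

Let $W$ be $M$ cut along the crossing disks. Then $\bdy W$ consists of a pair of pants for each vertex of $T$ and an annulus for each edge. The white faces are disks that cut $W$ into two balls. A white face $f$ meets the annulus of each edge of $\bdy f$ in a spanning arc, and the pants of each vertex of $\bdy f$ in one of its three \emph{seams}.

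\begin{lemma}\label{graph}
\begin{enumerate}
\item $T$ is simple and $3$-edge-connected, and two white faces share at most one edge. The two end faces of a crossing edge are distinct.
\item Let $x$ be a crossing edge with side faces $a,b$ and an end $v$ on the state circle $Z$. Travel once around $Z$ from $v$, starting along $\bdy a$. Apart from the ends of $x$, every point of $\bdy a$ is met before every point of $\bdy b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The edges of $T$ are the ideal vertices of a convex polyhedron in which white faces never share an edge. So two white faces share at most one ideal vertex, and the dual graph of $T$ is simple. Hence $T$ is $3$-edge-connected. Being trivalent with at least four vertices, it is simple. If the end faces of a crossing edge coincided, that face would share two edges with a side face.

For (2), note that $a$ and $b$ lie on the same side of $Z$, and the circuit finishes along $\bdy b$. If the claim failed, $a$ and $b$ would contain disjoint arcs whose endpoints alternate on $Z$.
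\end{proof}

\subsection{Disks and loops in the state surface}

A \emph{bead} is either a single edge of $G$, or a connected surface obtained by gluing some link faces along all their common edges. In the first case its two ends are regarded as distinct. Each vertex of a bead occupies a connected part of a state circle, which we call a \emph{sector}. A sector is \emph{full} if it contains every vertex of $T$ on that circle. The \emph{degree} of a bead is the number of its sectors that are not full.

Let $U$ be the set of vertices of $T$ in the sectors of a bead $Y$. At most $2\deg Y$ edges of $T$ leave $U$. By Lemma \ref{graph}, a bead that misses some edge of $G$ has degree at least $2$.

\begin{lemma}\label{bigon}
If a bead $Y$ is a disk of degree at most $2$, then \textup{(A)} or \textup{(B)} holds.
\end{lemma}

\begin{proof}
If $U$ contains every vertex of $T$, then $Y$ has $t$ edges and at most $z+1$ vertices. So $1=\chi(Y)\le z+1-t+k$, which is (A).

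Otherwise, the number of edges leaving $U$ is even and at least $3$, so it is $4$. The other vertices span a connected subgraph, since each of its components needs three of these edges. Hence $U$ is cut off by a disk $\Delta$ in the projection sphere whose boundary meets four knot edges.

Contract the other vertices to a point, obtaining a $3$-edge-connected graph $T'$. Since $Y$ is a disk, $T'$ embeds in a sphere so that each link face of $Y$ is a face. The boundary of such a face is a cycle $\Gamma$ through trivalent vertices. The components of $T'\setminus\Gamma$ all lie on one side of $\Gamma$. If there were two or more, one of them would be attached along consecutive vertices of $\Gamma$, and would be cut off by two edges. So $T'\setminus\Gamma$ is connected, and so is $T\setminus\Gamma$. Therefore $\Gamma$ bounds a white face.

It follows that the corresponding component of $K$ leaves each twist region on the side where it entered. So all the twist regions in $\Delta$ are even. Untwisting them turns the components belonging to $Y$ into rings that bound disjoint disks. The two non-full sectors divide $\bdy Y$ into two paths, and the strands along the outside of these paths become two disjoint arcs. Twist regions connect the rings to one another and to both arcs, so the rings lie in the strip between the arcs. Thus $\Delta$ contains a chainmail tangle.
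\end{proof}

We use standard facts about curves on surfaces from \cite{Epstein}. A null-homotopic simple closed curve bounds a disk. Disjoint, homotopic, essential two-sided curves cobound an annulus. On a hyperbolic surface, a non-separating simple closed curve is not homotopic to a proper power.

\begin{lemma}\label{loops}
Every loop of $G$ is non-separating in $\hS$. If \textup{(A)} and \textup{(B)} fail, then two distinct homotopic loops come from even twist regions, and cobound an annulus made of link faces.
\end{lemma}

\begin{proof}
A separating loop can be pushed to one side so that it meets $T$ in just two knot edges, one at each of its ends. These are distinct because $T$ is simple. This contradicts $3$-edge-connectivity.

Let $x\ne y$ be homotopic loops. By Lemma \ref{bigon}, no region of $\hS\setminus(x\cup y)$ is a disk bounded by one copy of $x$ and one of $y$. If the loops are one-sided, they cross once, and their closed lifts to the corresponding M\"obius band cover meet. Then one of $xy$ and $xy^{-1}$ is null-homotopic. These are the two boundary curves of a neighborhood of $x\cup y$, so we obtain a forbidden disk.

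Thus $x$ and $y$ are two-sided, which means that their bands have an even number of half-twists. Their mod $2$ intersection number is zero, so after a small push they are disjoint and cobound an annulus. If the annulus passed between them at a common vertex, we would again obtain a forbidden disk.
\end{proof}

\section{Orienting the Twist Regions}\label{orient}

In this section and the next, we assume that (A) and (B) fail.

A \emph{block} of $G$ is a loop, or a maximal connected loopless subgraph without a cut vertex. Since $G$ is $3$-edge-connected, a block other than a loop has valence at least $3$ at each of its vertices. The blocks at a vertex $Z$ correspond to the components of $T\setminus Z$.

\begin{define}
An orientation of the edges of $G$ is \emph{good} if
\begin{enumerate}
\item no link face has its boundary coherently directed, and
\item every block has an incoming and an outgoing edge at each of its vertices.
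\end{enumerate}
A knot edge is a \emph{switch} if, of the two crossing edges at its endpoints, one points toward the state circle there and the other points away.
\end{define}

In a good orientation, each link face has at least two corners that are not switches, and each state circle contains at least two switches.

\subsection{Harmonic forms}

Let $E$ be a non-empty set of edges of $G$. Let $X\subset\hS$ be the union of these edges and of all link faces whose edges all lie in $E$. For a block $B$ and a vertex $Z$ of $B$, call $(B,Z)$ \emph{saturated} if all the edges of $B$ at $Z$ lie in $E$, and \emph{partial} if some but not all of them do.

Let $H(E)$ be the space of real $1$-chains on $E$ satisfying two conditions. The signed sum around each face of $X$ is zero, and for each saturated pair $(B,Z)$, the net flow into $Z$ along $B$ is zero.

\begin{lemma}\label{dimension}
$\dim H(E)\ge\min\{2,|E|\}$.
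\end{lemma}

\begin{proof}
Let $L$ be the space of chains on $E$ satisfying the flow conditions. Every cycle is a sum of cycles within blocks, so $L$ contains the cycle space $Z_1(X)$. Consider a component of the graph formed by the edges of $B$ in $E$, and suppose it has $j$ partial vertices. Since $B$ has no cut vertex, $j\ne1$. If $j\ge2$, paths between the partial vertices give $j-1\ge j/2$ elements of $L$. All these elements, over all blocks and components, are independent modulo $Z_1(X)$. Now $H(E)$ is the orthogonal complement in $L$ of the boundaries of the faces of $X$. So if there are $p$ partial pairs,
\[
\dim H(E)\ge b_1(X)+p/2 .
\]
If $E$ contains every edge, then $X=\hS$, and $b_1(\hS)\ge2$ because (A) fails.

Suppose that $E$ misses some edge. Cutting $X$ at its vertices divides it into beads, each of degree at least $2$. Form a bipartite graph $\mathcal B$ by joining each bead to a vertex of $X$ once for each non-full sector it has there; omit the vertices that are not used. Then $b_1(X)=b_1(\mathcal B)+\sum_Y b_1(Y)$.

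A vertex $Z$ of valence one in $\mathcal B$ belongs to a partial pair. Otherwise its sector would contain all the attaching points of each component of $T\setminus Z$ that it touches, and the two knot edges leaving the sector would disconnect $T$. So the number $\ell$ of such vertices is at most $p$. Computing $b_1(\mathcal B)$ from the valences gives
\[
\dim H(E)\ge b_0(\mathcal B)+\sum_Y\Big(b_1(Y)+\frac{\deg Y-2}{2}\Big)
+\sum_{\deg Z\ge2}\frac{\deg Z-2}{2}+\frac{p-\ell}{2}.
\]
Every term is non-negative, so $\dim H(E)\ge1$.

Suppose equality holds. Then $\mathcal B$ is connected and all the other terms vanish. A bead containing a face would be a disk of degree $2$, contrary to Lemma \ref{bigon}. So $X$ is a connected graph of valence at most $2$. Since $p=\ell$, a vertex of valence $2$ lies in no partial pair. The block there has valence at most $2$, so it is a loop. Hence $|E|=1$.
\end{proof}

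\begin{prop}\label{good}
Any choice of directions on two distinct edges $x,y$ of $G$ extends to a good orientation. In particular, every knot edge is a switch in some good orientation.
\end{prop}

\begin{proof}
Begin with $E$ equal to the set of all edges. By Lemma \ref{dimension}, there is a non-zero $\xi\in H(E)$ that is non-negative, in the chosen directions, on whichever of $x,y$ lie in $E$. (If both do, require $\xi(x)=0$ and adjust the sign.) Orient the edges where $\xi\ne0$ so that $\xi$ is positive, remove them from $E$, and repeat until $E$ is empty.

Consider a link face, or a pair $(B,Z)$, and the first step at which one of its edges is oriented. At that step all its edges lie in $E$. So the corresponding sum of values of $\xi$ vanishes and has a non-zero term, hence terms of both signs. This shows that the orientation is good. The last statement follows because $T$ is simple, so the crossing edges at the two ends of a knot edge are distinct.
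\end{proof}

\subsection{Forced switches}

Let $\gamma$ be a path that runs around a state circle in one direction, possibly many times. Define $g(\gamma)$ to be the minimum, over good orientations, of the number of times $\gamma$ traverses an entire switch. The function $g$ is superadditive under concatenation, and a complete circuit has $g\ge2$.

\begin{lemma}\label{arch}
If $\gamma$ begins and ends on the boundary of a white face $f$, but does not lie in $\bdy f$, then $g(\gamma)\ge1$.
\end{lemma}

\begin{proof}
Pass to a subpath that meets $\bdy f$ only in its endpoints. These are distinct vertices $v,v'$ of the state circle $Z$, and $f$ is opposite the first edge at $v$. The subpath and an arc through $f$ bound a disk, on one side of $Z$, that contains the crossing edge at $v$. The component of $T\setminus Z$ containing this edge stays in the disk, so it is attached to $Z$ only along the subpath. In a good orientation it has an incoming and an outgoing edge, and there is a switch between them.
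\end{proof}

\section{Surfaces in the Augmented Link Exterior}\label{surfaces}

Let $S$ be a compact, connected, oriented surface. A map $h\colon(S,\bdy S)\to(M,\bdy M)$ is \emph{essential} if every simple closed curve with null-homotopic image bounds a disk in $S$, and every properly embedded arc whose image is homotopic into $\bdy M$, rel endpoints, cuts off a disk from $S$. A component of $\bdy S$ is \emph{long} if it maps to a knot cusp and is not a multiple of the meridian, or if it maps to a non-zero multiple of the filling slope on a crossing cusp.

\begin{theorem}\label{euler}
Assume that \textup{(A)} and \textup{(B)} fail. If $h$ is essential, $\chi(S)<0$, and $S$ has $q$ long boundary curves, then $-\chi(S)\ge q$. If \textup{(C)} also fails, then $-\chi(S)>q$.
\end{theorem}

The proof occupies this section. Throughout, we set $\eps=3/10$.

\subsection{Normal form}

Homotope $h$ to be transverse to the crossing disks, so that boundary curves on knot cusps never turn back between crossing disks. The components of the preimage of the crossing disks are \emph{shaded curves}; they may be arcs or closed curves. The \emph{length} of a shaded curve is the least number of times it must cross the seams, within its proper homotopy class in the pants. Choose $h$ to minimize first the total length, then the number of shaded arcs, and then the number of closed shaded curves.

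\begin{lemma}\label{shaded}
Every shaded curve is essential in its pair of pants. No shaded arc cuts off a disk from $S$.
\end{lemma}

\begin{proof}
An inessential shaded curve bounds or cuts off a disk in $S$. In the case of an arc, its ends cannot lie on a knot cusp, because the cusp is $\pi_1$-injective and $\bdy S$ does not turn back there. Since $M$ is aspherical, we may homotope the disk into the pants and push it through. This lowers the complexity. The second statement follows because the pants are totally geodesic, so their essential arcs are not homotopic into $\bdy M$.
\end{proof}

After a further homotopy, each shaded curve either runs along a seam or crosses the seams minimally. In the second case it crosses at least one seam, and never the same seam twice in a row. If it is an arc, the first and last seams it crosses are opposite the boundary circles where it starts and ends. We place the endpoints of such arcs on crossing cusps at half-integer heights.

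The endpoints of shaded arcs cut $\bdy S$ into arcs, which we call \emph{knot corners} and \emph{crossing corners} according to the cusp. Make the height monotone on each crossing corner. Likewise, make each boundary circle without corners run monotonically around its annulus. A crossing corner is \emph{blank} if no integer lies strictly between the heights of its endpoints. It \emph{returns} if both its endpoints lie on the same end of its annulus.

\begin{lemma}\label{blank}
A blank corner does not return.
\end{lemma}

\begin{proof}
Otherwise, push it through the crossing disk. This joins two ends of shaded arcs without increasing the total length, and lowers the number of arcs.
\end{proof}

Let $F$ be $S$ cut along the shaded curves, so that $h$ maps $F$ to $W$. If $m(\beta)$ is the number of corners on a component $\beta$ of $\bdy S$, then
\begin{equation}\label{cut}
-2\chi(S)=\sum_\beta m(\beta)-2\chi(F).
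\end{equation}

\subsection{Turns and sheets}

A \emph{turn} is a maximal chain of knot corners in $\bdy F$ joined by shaded arcs that run along seams. It is \emph{closed} if it is a whole component of $\bdy F$, and \emph{open} otherwise. A turn $u$ traces a path in one direction around a state circle, so $g(u)$ is defined. We give it the \emph{allowance}
\[
A(u)=\begin{cases}\eps+(1-\eps)g(u)&\text{if $u$ is open,}\\
2\eps+(1-\eps)g(u)&\text{if $u$ is closed.}\end{cases}
\]

\begin{prop}\label{sheets}
We have $\sum_u A(u)\le\sum_\beta(m(\beta)-2)$, where $\beta$ runs over the long curves on knot cusps. If there is such a curve and \textup{(C)} fails, the inequality is strict.
\end{prop}

\begin{proof}
For each such $\beta$, take a polygon with a vertex for each corner and a side for each endpoint of a shaded arc. It is a branched cover of a link face. Glue two sides whenever the shaded arc between them runs along a seam, and call the components of the result \emph{sheets}. A sheet $Y$ is an oriented surface. Its interior vertices are closed turns and its boundary vertices are open turns. It has a map to $\hS$ that is open on the interior of $Y$, because glued polygons lie on opposite sides of their common edge.

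We prove the inequality one sheet at a time. Suppose $Y$ has $n_o$ open and $n_c$ closed turns, and write $P=\sum(m(\beta)-2)$ for the sum over its polygons. Counting cells gives
\[
P=n_o+2n_c-2\chi(Y).
\]
In any good orientation, each polygon has at least two corners that are not switches. Hence the integer $I=P-\sum g(u)$ is non-negative, and
\[
P-\sum A(u)=(1-\eps)I-2\eps\chi(Y).
\]
If $Y$ is closed, it is a branched cover of $\hS$, so $\chi(Y)<0$. Thus $\chi(Y)\le1$ in every case. Since $1-\eps>2\eps$, the right side is positive unless $I=0$ and $Y$ is a disk or an annulus.

Suppose we are in that case. Then every turn $u$ of $Y$ has exactly $g(u)$ switches in \emph{every} good orientation. By Proposition \ref{good}, $g(u)\ge1$ for each open turn. So $P=\sum g(u)\ge n_o+2n_c$. It follows that $Y$ is an annulus, the desired inequality is an equality, and each open turn always has exactly one switch. It remains to deduce (C).

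Each component of $\bdy Y$ is coherently directed in every good orientation. By Proposition \ref{good}, it cannot use two distinct edges of $G$. So the two components cover loops $x$ and $y$. These are not proper powers, by Lemma \ref{loops}, and they have homotopic powers. Hence they are homotopic. If $x=y$, lift $Y$ to the cover of $\hS$ corresponding to $\langle x\rangle$. Then $\bdy Y$ maps into the unique closed lift of $x$. As the map is open on the interior of $Y$, its compact image contains a whole component of the complement of this lift. This is impossible, since each such component contains an end of the cover. So $x\ne y$.
\end{proof}

\subsection{Words and white arcs}

We now adjust the map $F\to W$ near $\bdy F$, treating the two sides of each shaded curve independently. The points where $\bdy F$ crosses white faces will be called \emph{letters}, and labeled by those faces. A \emph{run} is an arc of $\bdy F$ between consecutive letters. A \emph{connector} is a component of $\bdy F$ minus the turns. Apart from circles of $\bdy S$ that wrap around a knot annulus, each connector lies \emph{over} one crossing edge, meaning in its annulus and the two adjacent pants.

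First push the shaded arcs that run along seams slightly to one side. If such an arc is adjacent to a non-blank crossing corner, push it to the side on which that corner lies. The letters of that corner then correspond to the integers strictly between the original heights of its ends. They alternate between the two side faces. A run between two of them is called \emph{straight}.

Next, suppose a blank corner is adjacent to a seam. We may assume this seam is at height $0$, in the side face $a$, and that the other end of the corner is at height $0$, $\frac12$ or $1$. Push each adjacent seam downward. Reroute the corner to go down just past height $-1$, and then up to its other end. It now reads $bb$ or $bba$, where $b$ is the other side face.

In this way, each blank corner gives one \emph{irregular} run. It is the run $bb$ just created, or, if the corner is adjacent to no seam, the run between the two end faces. By construction and Lemma \ref{blank}, connectors have the following properties.
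\begin{enumerate}
\item[(i)] Every connector has a letter. Where it meets a turn, its nearest letter is the face opposite the end edge of that turn.
\item[(ii)] The two letters of a run inside a connector are the faces on either side of an edge of $T$, unless the run is irregular. This edge is a knot edge or the crossing edge over which the connector lies.
\end{enumerate}

Each letter in a turn has a \emph{position} on the path of the turn, in the interior of a knot edge of the face that labels it. Homotope the turn in $W$ to cancel equal adjacent letters, cyclically if it is closed. The surviving letters keep their positions. For an open turn, we position the nearest letters of the two adjacent connectors at the endpoints of its path. Every position lies on the boundary of the face labeling the letter. The runs that meet a turn are called the runs \emph{of} that turn.

Finally, make the map transverse to the white faces. The arcs in their preimage, called \emph{white arcs}, pair each letter with a \emph{partner} having the same label.

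\begin{lemma}\label{partner}
The partner of a letter on a non-blank corner over $x$ does not lie on a connector over $x$.
\end{lemma}

\begin{proof}
Suppose it does, and let $\alpha$ be the white arc, mapping to the side face $f$. Since $f$ is a disk, $\alpha$ is homotopic into the part of $\bdy f$ that lies over $x$.

Suppose the partner lies on a shaded curve. Sliding the other endpoint along the annulus, we may homotope $\alpha$ into the seam containing the partner. In the original map of $S$, push a neighborhood of $\alpha$ through the crossing disk. The shaded curve is cut at the partner, and its two new ends run beside the seam to the crossing cusp. This lowers the total length, a contradiction.

Otherwise $\alpha$ is homotopic into the cusp, so it cuts off a disk from $S$. By Lemma \ref{shaded}, this disk contains no shaded arc, so both ends of $\alpha$ lie on the same corner. But this corner always crosses $f$ in the same direction, whereas $\bdy F$ crosses $f$ in opposite directions at the two ends of a white arc.
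\end{proof}

\subsection{Counting runs}

\begin{prop}\label{runs}
Let $s$ be the number of straight runs and $w$ the number of blank corners. Then
\[
2\chi(F)+\eps s\le w+\sum_u A(u).
\]
If there are no turns, $w$ may be replaced by $\eps w$.
\end{prop}

\begin{proof}
Cut $F$ along the white arcs. A piece $Q$ with $j$ runs contributes $2\chi(Q)-j$ to $2\chi(F)$. If $Q$ is a disk with one run, it contributes $1$, and we call that run a \emph{leaf}. If it is a disk with two runs, it contributes $0$, and we say that these runs \emph{face} each other. Any other piece with $j\ge1$ contributes at most $-j/3\le-\eps j$, and we call its runs \emph{branching}. A piece with $j=0$ contributes positively only if it is a disk bounded by a closed turn without letters. Such a turn has $A(u)\ge2$, which pays for the disk. We disregard turns of this kind from now on.

A straight run is not a leaf, since its letters differ. If it is branching, its contribution cancels its share of $\eps s$. Otherwise it faces another run, which we call a \emph{shadow}. Give each leaf cost $1$ and each shadow cost $\eps$. It suffices to bound the total cost by
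\[
w+\sum_u A(u)+\eps\cdot\#\{\text{branching runs of turns}\}.
\]

The letters of a shadow are the side faces of a crossing edge $x$, and these faces share no other edge. By Lemma \ref{partner} and (ii), a leaf or shadow inside a connector must be irregular. So connectors cost at most $w$. If there are no turns, no shaded arc runs along a seam. Then irregular runs have distinct letters, and connectors cost at most $\eps w$.

A \emph{stretch} is a maximal sequence of consecutive non-branching runs of a turn. If it is a whole circle, cut it open at a letter. A turn with $j$ branching runs has at most $j+1$ stretches. A stretch $\sigma$ determines the subpath between the positions of its first and last letters, and the values $g(\sigma)$ for the stretches of $u$ add up to at most $g(u)$. So it suffices to show that
\begin{equation}\label{stretch}
\sum_\sigma\mathrm{cost}(\sigma)\le\sum_\sigma\big(\eps+(1-\eps)g(\sigma)\big).
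\end{equation}

Fix a stretch $\sigma$ of positive cost in a turn $u$. Only the first and last runs of an open turn can be leaves. If $u$ has no letters and its only run is a leaf, then $g(\sigma)\ge1$ by (i) and Lemma \ref{arch}, and $\sigma$ pays for itself. Set this case aside.

List the letters at the ends of the runs of $\sigma$, omitting the connector letter of any leaf. Their partners are consecutive along $\bdy F$. Suppose these partners run through $r$ connectors in succession; then $r\ge1$, as the cost is positive. Between these connectors lie $r-1$ turns, all of whose runs face runs of $\sigma$. Each of those turns is a single stretch of cost zero, and it arises in this way from no stretch other than $\sigma$. So $\sigma$ may use their terms $\eps$ in \eqref{stretch}, as well as its own.

Divide the path of $\sigma$ into consecutive subpaths $\gamma_1,\dots,\gamma_r$, so that $\gamma_i$ contains the positions of the listed letters with partners on the $i$th connector. Assign each shadow to the connector it faces. Assign an initial leaf to the first connector, which is then the one preceding $u$, and a final leaf to the last. Fix $i$, let $d$ and $\lambda$ be the numbers of shadows and leaves assigned to it, and write $g=g(\gamma_i)$. We will be done once we show
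\begin{equation}\label{local}
\lambda+\eps d\le\eps+(1-\eps)g.
\end{equation}
We may assume $\lambda+d>0$. Then the connector lies over a crossing edge $x$, with side faces $a$ and $b$. By Lemma \ref{partner}, no letter of one of the $d$ shadows is positioned at an end of $x$.

\smallskip
\noindent\underline{\it Case 1: $\lambda=0$.}
The letters of any two successive shadows contain the pattern $a,b,a$ or $b,a,b$. The middle letter is positioned on a knot edge, which cannot lie on both faces. So Lemma \ref{arch} gives $g\ge\lfloor d/2\rfloor$. Now \eqref{local} follows from $2\eps\le1-\eps$.

\smallskip
\noindent\underline{\it Case 2: $\lambda=1$.}
By symmetry, assume the leaf is initial. Then $u$ starts at an end $v$ of $x$, say along $\bdy a$, and its first letter is $b$ by (i). Lemma \ref{arch} gives $g\ge1$, which suffices if $d=0$.

Let $\gamma_i$ make $n$ complete circuits of its state circle. By Lemma \ref{graph}(2), it must pass through $v$ between a letter $b$ and any later letter $a$ of a shadow. Hence $d\le2n$, while $g\ge2n$. If $d>0$, then $n\ge1$, and \eqref{local} follows from $1-\eps\le2n(1-2\eps)$.

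\smallskip
\noindent\underline{\it Case 3: $\lambda=2$.}
Now $r=1$, and $\gamma_1$ is the whole path of $u$. It starts as in Case 2, makes $n$ complete circuits, and stops at an end of $x$. If it stops at $v$, its last letter is $a$, so $n\ge2$. If it stops at the other end of $x$, it arrives along $\bdy a$, and its last letter is $b$. The final partial circuit then contains no edge of $\bdy b$, so $n\ge1$; it also contains a switch, by Lemma \ref{arch}.

In both situations $g\ge\max\{2n,3\}$, and all the letters of $u$ lie within the $n$ complete circuits. So $d\le2(n-1)\le g-2$. Now \eqref{local} follows from $2-3\eps\le3(1-2\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{euler}]
Let $\beta$ be a boundary curve on a crossing cusp, with $m$ corners, $w_\beta$ blank corners, and $s_\beta$ straight runs. Certainly $m-w_\beta+\eps s_\beta\ge0$. If $\beta$ is long, we claim that
\begin{equation}\label{twist}
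m-w_\beta+\eps s_\beta\ge2\qquad\text{and}\qquad m-\eps w_\beta+\eps s_\beta>2.
\end{equation}
If some corner of $\beta$ returns, then at least two do, and these are not blank. Also $m\ge3$, because $\beta$ has non-zero algebraic intersection with the crossing disk. Both inequalities follow.

If no corner returns, then $\beta$ is $\pm m$ times the filling slope. By Theorem \ref{fp}, the height changes by at least $6$ along some corner. This corner has at least five letters, so $s_\beta\ge4$ and $m-w_\beta\ge1$. Since $4\eps>1$, we again have \eqref{twist}.

Now combine \eqref{cut}, \eqref{twist}, and Propositions \ref{sheets} and \ref{runs} to get $-2\chi(S)\ge2q$. If there is a long curve on a knot cusp and (C) fails, the inequality is strict by Proposition \ref{sheets}. If there is no such curve, there are no turns. Then strictness follows from the second inequality in \eqref{twist} when $q>0$, and from $\chi(S)<0$ when $q=0$.
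\end{proof}

\section{Surgery Consequences}\label{surgery}

\subsection{Ruling out exceptional surgeries}

Let $N$ be a non-trivial filling of $K$. It is the union of $M$ and a collection $\mathcal U$ of solid tori, one for each cusp. The following reduction is of the kind used in \cite{Agol, Lack}.

\begin{prop}\label{hyperbolic}
If \textup{(A)} and \textup{(B)} fail, then $\pi_2(N)=0$ and every core of $\mathcal U$ has infinite order in $\pi_1(N)$. If \textup{(C)} also fails, then $N$ is hyperbolic.
\end{prop}

\begin{proof}
Consider maps $h\colon R\to N$ of three types: a homotopically non-trivial sphere, a disk bounded by a non-zero power of a core, and a $\pi_1$-injective torus. Suppose one exists. Choose a compact subsurface $S$ in the interior of $R$ that maps into $M$, such that the closure of its complement maps into $\mathcal U$. Any disk component of $S$ can be pushed into $\mathcal U$, so we assume there are none. Among all pairs $(h,S)$ of the given type, minimize $\sum(1-2\chi(S_i))$, summed over the components of $S$.

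The surface $S$ is non-empty, since a solid torus admits no map of these types. Also $S\ne R$, since $M$ is aspherical and its $\ZZ^2$ subgroups are peripheral. So each term of the sum is positive.

Each component of $S$ is essential. An arc violating the definition could be pushed into $\mathcal U$, lowering the sum. A simple closed curve violating it bounds a disk in $R$, on which we could redefine $h$ to map into $M$. This also lowers the sum, and it preserves the type; when $R$ is a sphere, one of the two choices of disk does so. As $M$ is hyperbolic, no component of $S$ is an annulus.

Each disk component of $R\setminus S$ is bounded by a non-zero multiple of a slope that was filled, which is a long curve. The other components have non-positive Euler characteristic. So Theorem \ref{euler} gives $\chi(R)\le0$, and $\chi(R)<0$ if (C) fails. This excludes spheres and disks, and also tori if (C) fails. By geometrization \cite{MT}, a closed orientable $3$-manifold with $\pi_2=0$, whose fundamental group is infinite and contains no $\ZZ^2$, is hyperbolic.
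\end{proof}

\subsection{Finding exceptional surgeries}

We use one more standard consequence of geometrization. If some components of $K$ are filled non-trivially and the result is not hyperbolic, then $K$ has an exceptional surgery. Indeed, the partial filling is reducible, is Seifert fibered, or has a non-trivial torus decomposition. Fill its remaining cusps along generic slopes. Then hyperbolic pieces stay hyperbolic, Seifert pieces acquire singular fibers of high order, and no prime summand becomes a sphere. So the result is reducible, Seifert fibered, or toroidal.

The Coxeter quotient in the next proof is a variant of those of Brunner \cite{Brunner} and of Baader, Blair and Kjuchukova \cite{BBK}.

\begin{lemma}\label{caseB}
If \textup{(B)} holds, then $K$ has an exceptional surgery.
\end{lemma}

\begin{proof}
Let $B$ be the ball containing the tangle. The strip of Definition \ref{chainmail}, with the insides of the rings removed and the twists inserted, is a planar surface $\Pi\subset B$. Fill each ring along the boundary slope of $\Pi$. By the remark above, we may assume that this partial filling $M'$ is hyperbolic.

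In the surgered ball, $\Pi$ caps off to a band. Let $V$ be the union of $S^3\setminus B$ with a neighborhood of this band, and let $X$ be the rest of the surgered ball. Then $V$ is a solid torus. It contains the remaining components $K'$ of $K$, and has a meridian disk $\delta$ that meets $K'$ twice.

We claim that $\pi_1(X)$ is not cyclic. By Lemma \ref{graph}, two curves of the tangle share at most one twist region, and each ring meets at least two other curves. Take the Coxeter group with a generator $\rho_i$ for each ring and each of the two arcs, and a relation $(\rho_i\rho_j)^{c/2}=1$ for each twist region with $c$ crossings. The complement of the untwisted tangle has free fundamental group; send its meridians to the $\rho_i$. The longitudes of the rings and the meridians of the crossing circles map to $1$, and each crossing circle maps to $\rho_i\rho_j$. So this homomorphism survives the $\pm 2/c$ surgeries that restore the twists, and then the filling of the rings. The image of $\pi_1(X)$ contains $\rho_i\rho_j$ and $\rho_i\rho_l$ for some distinct $i,j,l$. These generate the rotation subgroup of a Coxeter group of rank three, which is not cyclic.

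Thus $X$ is not a solid torus. Since $M'$ is irreducible, $\bdy X$ is incompressible in $X$. It is not boundary parallel, because $K'$ winds an even number of times around $V$. So it compresses in $V\setminus K'$, and $\bdy\delta$ is null-homotopic there. By the loop theorem, $\delta\setminus K'$ is compressible, necessarily along a curve around both punctures.

Cutting $V$ along $\delta$, we find a disk in the ball outside $B$ that misses $K$ and separates the two ends of the strip. Each half of this ball meets $K$ in two boundary points. Since $K$ is hyperbolic and the rings lie outside both halves, each half contains just one unknotted arc. Therefore $K$ is isotopic to $\bdy\Pi$. Filling along the boundary slopes of $\Pi$ produces a non-separating sphere, and is an exceptional surgery.
\end{proof}

We can now prove the results stated in the introduction.

\medskip
\noindent\textbf{Theorem \ref{main}.} \emph{A link $K$ with a highly twisted diagram has an exceptional surgery if and only if \textup{(A)}, \textup{(B)} or \textup{(C)} holds.}

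\begin{proof}
If all three fail, apply Proposition \ref{hyperbolic}. If (B) holds, apply Lemma \ref{caseB}. In the remaining cases, let $N$ be the filling along the boundary slopes of $\Sigma$. These slopes are integral, so the filling is non-trivial, and $\hS$ embeds in $N$.

Suppose (A) holds. Then $\hS$ is a sphere, projective plane, torus or Klein bottle. It meets the core of a surgery torus once, so it is non-separating. A closed orientable hyperbolic manifold contains no such surface.

Suppose (C) holds, while (A) and (B) fail. By Lemma \ref{loops}, the two loops come from twist regions with even numbers $c_1,c_2$ of crossings, and after a small push they cobound an embedded annulus in $\hS$. Drill out the two crossing circles and untwist the two bands. The disks of $\Sigma$ cut the region below the projection sphere into balls, and each loop lies on the boundary of one of them. So the loops bound disjoint disks with interiors missing $\Sigma$, each punctured once by its own crossing circle. Adding these punctured disks gives an annulus whose boundary curves lie at distances $c_1/2$ and $c_2/2$ from the two filling slopes.

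A neighborhood $X\subset N$ of this annulus and the two solid tori is Seifert fibered over a disk with two singular fibers. If $N$ were hyperbolic, $\bdy X$ would compress on the outside. Then either the outside is a solid torus, or $X$ lies in a ball. In the first case, $N$ is Seifert fibered or reducible. In the second, the two cores are null-homotopic, contrary to Proposition \ref{hyperbolic}. So $N$ is not hyperbolic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{six}]
Each state circle has at least three edges, so $3z\le2t$. By hypothesis, $6k\le2t$. Thus (A) holds exactly when both are equalities. It remains to exclude (B) and (C) when (A) fails.

The curves and twist regions of a chainmail tangle with $n$ rings form a simple planar graph on $n+2$ vertices, which has at most $3n$ edges. Since the two arcs use some edge ends, some ring passes through at most $5$ twist regions. So (B) fails.

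If (C) held, give every corner of the annulus of Lemma \ref{loops} the angle $2\pi/3$. Its faces and interior vertices have non-positive curvature. Each boundary vertex has at least two corners, since $T$ is simple, and so has negative curvature. This contradicts the Gauss--Bonnet formula.
\end{proof}

\begin{proof}[Proof of Corollary \ref{odd}]
A chainmail tangle has at least two even twist regions, so (B) fails. If (A) also fails, then so does (C), by Lemma \ref{loops}.
\end{proof}

\end{document}
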